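\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Sing}{\operatorname{Sing}}

\title{Fatou domains of foliations on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study foliations by curves of degree $d\ge 2$ on $\PP^n$, where $n\ge 3$. We show that if such a foliation has no invariant algebraic curve then, for any metric on $\mathcal O(1)$, the leafwise critical set of the metric is never contained in a Fatou domain.

We also prove that the mechanism which Alvarez and Deroin used to obtain a structurally stable foliation of the plane does not occur in any higher dimension, and that their convexity condition forces about half of the transverse directions to behave in the opposite way to the one required. This answers a question of Gehlawat for the transversely contracting form of the mechanism, which is the one present in the plane.
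\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In one-dimensional holomorphic dynamics, the main source of structural stability is hyperbolicity. For a rational map this is a condition on the critical points: they must all be attracted to cycles in the Fatou set. Foliations of projective spaces tend to behave quite differently. Indeed, Loray and Rebelo \cite{LR03} constructed, in each dimension $n\ge 2$ and each degree $d\ge 2$, open sets of foliations by curves which are topologically rigid and all of whose leaves are dense.

Nevertheless, Alvarez and Deroin \cite{AD25} discovered that the Jouanolou foliation of degree two on $\PP^2$ is structurally stable, and that its Fatou set is a disc bundle over the Klein quartic. Gehlawat \cite{Geh26} extended the stability theorem to all degrees, and further results on these foliations can be found in \cite{CR26,FJ26}. In \cite[Problem 10.4]{Geh26} it is asked whether the mechanism of Alvarez and Deroin has an analogue for foliations by curves on $\PP^n$ with $n>2$. The purpose of this paper is to show that this mechanism, and also a more general one, is confined to the plane.

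\medskip

We first describe the objects involved. Let $\F$ be a foliation by curves of degree $d$ on $\PP^n$, defined by a homogeneous vector field $V$ of degree $d$ on $\C^{n+1}$. A \textbf{potential} is a real function $\varphi$ of class $C^2$ on $\C^{n+1}\setminus\{0\}$ such that $\varphi(\lambda x)=\varphi(x)+\log|\lambda|$ for all $\lambda\in\C^*$. In other words, it is a metric on $\mathcal O(1)$. The critical points of $\varphi$ along the orbits of $V$ form a cone over a compact set
\[
B\coloneqq\{V\varphi=0\}\subset\PP^n,
\]
which we call the \textbf{critical set}. By a \textbf{Fatou domain} we mean an open union of leaves on which $\F$ is defined by a holomorphic submersion, and over which the linear holonomy of the orbits of $V$ is locally bounded (see \S\ref{s_notation}). The Fatou set of the Jouanolou foliation contains the critical set, just as it does for a hyperbolic rational map. Our main result says that a Fatou domain cannot do so in higher dimension:

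\begin{theorem}\label{t_fatou}
Let $n\ge 3$ and let $\F$ be a foliation by curves of degree $d\ge 2$ on $\PP^n$ without invariant algebraic curves. Let $V$ be a divergence-free homogeneous vector field defining $\F$, and let $\varphi$ be a potential.

Then the critical set $B$ is not contained in any Fatou domain.
\end{theorem}

There is no assumption here on the singular points of $\F$, on the structure of $B$ or on the topology of the leaves. The proof shows that a Fatou domain containing $B$ would be Stein, or would at least map to $\PP^n$ through a Stein manifold. This is impossible for $n\ge 3$, since every neighbourhood of $B$ carries a non-zero homology class of $\PP^n$ of dimension $2n-2$. To produce a plurisubharmonic exhaustion, we develop the ends of each orbit in $\C$ by means of the complex time, and we take the diameter of the set of times at which the orbit reaches infinity.

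The plurisubharmonicity of such diameters is a classical theme in the theory of analytic set-valued functions \cite{Slo81}, and the use of the Levi form to control a varying boundary is in the spirit of Yamaguchi's variation formulas \cite{Yam89}. The Stein property may be compared with Ueda's theorem on Fatou sets of endomorphisms \cite{Ued94}.

\medskip

Next, we consider the mechanism of \cite{AD25} itself. We say that $\varphi$ is \textbf{convex} if, for every $x$ lying over $B$, the function $t\mapsto\varphi(e^{tV}x)$ has positive definite real Hessian at $t=0$. The gradient of $\varphi$ along the orbits induces a real vector field $W$ on $\PP^n$, which is tangent to $\F$ and vanishes on $B\cup\Sing\F$. We take $W$ to be ascending, whereas \cite{AD25} works with the descending field. In the plane, stability is deduced from the three conditions in the following statement.

\begin{theorem}\label{t_mechanism}
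Let $\F$ be a foliation by curves of degree $d\ge 2$ on $\PP^n$, defined by a homogeneous vector field $V$, and let $\varphi$ be a potential. Suppose that
\begin{enumerate}
\item $\varphi$ is convex;
\item every singular point of $\F$ is a hyperbolic sink of $W$; and
\item the flow of $W$ uniformly contracts the normal bundle of $\F$ over every compact invariant set disjoint from $B\cup\Sing\F$.
\end{enumerate}

Then $n=2$.
\end{theorem}

Lastly, we measure how far the transverse dynamics is from being contracting. Given a path $\gamma$ from $x$ to $y$ in an orbit of $V$, we set $r_\gamma\coloneqq\|y\|/\|x\|$ and we denote by $s_1(\gamma)\ge\dots\ge s_n(\gamma)$ the singular values of its linear holonomy.

\begin{theorem}\label{t_half}
Let $n\ge 3$ and let $\F$ be a foliation by curves of degree $d\ge 2$ on $\PP^n$, defined by a homogeneous vector field $V$. Let $\varphi$ be a convex plurisubharmonic potential, and let $\Omega$ be the union of the leaves which meet $B$. Set $j\coloneqq\lfloor (n-1)/2\rfloor$.

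Then there exist $c>0$ and paths $\gamma_1,\gamma_2,\dots$ in orbits of $V$, starting over a fixed compact subset of $\Omega$, such that
\[
r_{\gamma_i}\to\infty\qquad\text{and}\qquad s_j(\gamma_i)\ge c\, r_{\gamma_i}^{(d-1)/2}.
\]
\end{theorem}

These results do not decide whether $\PP^n$ carries foliations which are structurally stable for some other reason (cf. Remark \ref{r_scope}).

\section{Preliminaries}

Throughout the paper we have $n\ge 2$ and $d\ge 2$, and we set $k\coloneqq d-1$.

\subsection{Notations}\label{s_notation}
We denote by $\pi\colon\C^{n+1}\setminus\{0\}\to\PP^n$ the projection and by $R$ the radial vector field. Given $S\subset\PP^n$, we write $\hat S\coloneqq\pi^{-1}(S)$. If $u$ is a real function of class $C^2$, then $\mathcal Lu(\eta)\coloneqq\sum u_{i\bar j}\eta_i\bar\eta_j$ is its Levi form. The letters $c$ and $C$ stand for positive constants whose value may change from line to line.

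The singular set of $\F$ consists of the points over which $V$ and $R$ are linearly dependent, and the leaves of $\F$ are taken in its complement. By an \textbf{orbit} we mean a complex orbit of $V$. A non-constant orbit carries the holomorphic one-form $dt$ defined by $dt(V)=1$. Multiplication by $\lambda\in\C^*$ permutes the orbits, and it pulls $dt$ back to $\lambda^{-k}dt$. The orbits lying over a leaf $L$ are coverings of $L$, and $\C^*$ permutes them transitively.

At a point $x$ with $V(x)\ne 0$, we equip the normal space $\hat N_x\coloneqq\C^{n+1}/\C V(x)$ with the norm
\[
|\xi|_x\coloneqq\frac{\operatorname{dist}(\xi,\C V(x))}{\|x\|},
\]
which is invariant under $\C^*$. A path $\gamma$ from $x$ to $y$ in an orbit has a \textbf{linear holonomy} $H_\gamma\colon\hat N_x\to\hat N_y$. Its norm and its singular values are computed with respect to these norms.

A \textbf{fibred domain} is an open set $\Omega\subset\PP^n\setminus\Sing\F$, not necessarily connected, together with a surjective holomorphic submersion $\rho\colon\Omega\to M$ onto a complex manifold, each of whose fibres is a leaf of $\F$. It is a \textbf{Fatou domain} if, for every compact set $K\subset\Omega$, the norms $\|H_\gamma\|$ are bounded as $\gamma$ runs over all the paths in orbits which start over $K$.

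\subsection{The gradient flow}
The following construction is taken from \cite{AD25}; for linear vector fields, the critical points of the norm along the orbits were already used in \cite{CKP78}. Let $\varphi$ be a potential and set
\[
\mu\coloneqq V\varphi=\sum_i V_i\frac{\partial\varphi}{\partial x_i}.
\]
Then $\mu(\lambda x)=\lambda^k\mu(x)$, so that $\mu$ is a section of $\mathcal O(k)$ of class $C^1$, with zero set $B$. The real differential equation
\[
\dot x=e^{-2k\varphi}\,\overline{\mu}\,V(x)
\]
is invariant under $\C^*$ and descends to a $C^1$ vector field $W$ on $\PP^n$. We denote by $\hat\Phi_s$ and $\Phi_s$ the corresponding flows. They are complete, and each of their trajectories is contained in an orbit, respectively in a leaf or in a singular point. The differential of $\hat\Phi_s$ induces on $\hat N$ the linear holonomy along the trajectories. Moreover, along a non-constant trajectory we have
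\begin{equation}\label{e_gradient}
\frac{d\varphi}{ds}=2e^{-2k\varphi}|\mu|^2
\qquad\text{and}\qquad
|dt|=\frac{d\varphi}{2|\mu|}.
\end{equation}
Note that $e^{-2k\varphi}|\mu|^2$ is a continuous function on $\PP^n$. In particular, it has a positive lower bound outside any neighbourhood of $B$.

\subsection{Stein manifolds}
We will use three classical facts.
\begin{itemize}
\item A complex manifold with a continuous strictly plurisubharmonic exhaustion function is Stein \cite{Nar62}.
\item If a connected open subset of $\PP^n$ carries a non-constant holomorphic function, then its envelope of holomorphy, which is a Riemann domain over $\PP^n$, is Stein \cite{Fuj63,Tak64}.
\item If $S$ is a Stein manifold of dimension $n$, then $H_i(S,\mathbb Z)=0$ for $i>n$ \cite{AF59}.
\end{itemize}

\begin{lemma}\label{l_euler}
Let $\Omega\subset\PP^n$ be an open set containing $B$. Suppose that the inclusion in $\PP^n$ of each connected component of $\Omega$ factors through a Stein manifold of dimension $n$.

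Then $n=2$.
\end{lemma}

\begin{proof}
We approximate $\mu$ uniformly by a smooth section of $\mathcal O(k)$ which is transverse to the zero section. If the approximation is close enough, then the zero set of this section is a closed oriented submanifold of $\Omega$, and it represents $k$ times the class of a hyperplane. Since $k\ne 0$, the map $H_{2n-2}(\Omega,\mathbb Z)\to H_{2n-2}(\PP^n,\mathbb Z)$ is not zero. Thus $2n-2\le n$.
\end{proof}

\section{Fibred domains containing the critical set}\label{s_domains}
In this section we prove Theorem \ref{t_fatou}. We work in a setting which also covers the case of a convex potential.

\begin{definition}\label{d_admissible}
A fibred domain $\rho\colon\Omega\to M$ is \textbf{admissible} if
\begin{enumerate}
\item $B\subset\Omega$;
\item each orbit in $\hat\Omega$ is bounded away from the origin;
\item there is an integer $m\ge 1$ such that, for every small open set $T\subset M$, there exists a nowhere vanishing holomorphic function $g$ on $(\rho\circ\pi)^{-1}(T)$ which is homogeneous of degree $m$ and satisfies $Vg=0$; and
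\item each leaf in $\Omega$ is simply connected, or is not contained in an algebraic curve.
\end{enumerate}
\end{definition}

Until the end of \S\ref{s_variation} we fix an admissible domain $\Omega$. A zero of $V$ other than the origin would lie over $B\cap\Sing\F$, and so there are none.

An \textbf{invariant potential} is a $C^2$ function $\psi$ on $\hat\Omega$ which is constant on the orbits and satisfies $\psi(\lambda x)=\psi(x)+\log|\lambda|$. Invariant potentials exist: it is enough to glue the functions $\frac1m\log|g|$ using a partition of unity on $M$. We fix one of them, and we set
\[
f\coloneqq\varphi-\psi.
\]
This function descends to $\Omega$, and $B$ is the set of its critical points along the leaves. Given $T$ and $g$ as above, we may write
\[
\psi=\tfrac1m\log|g|+\psi_T,
\]
where $\psi_T$ is a function on $T$. The Levi forms $\mathcal L\psi_T$ define a continuous Hermitian form $\theta$ on $M$.

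\subsection{The ends of the orbits}

Let $U\subset\Omega$ be a compact neighbourhood of $B$. By \eqref{e_gradient}, there exists $\kappa>0$ such that $Wf\ge\kappa$ on $\Omega\setminus U$.

\begin{lemma}\label{l_exhaustion}
The function $f$ is an exhaustion of $\Omega$, and $M$ is compact.
\end{lemma}

\begin{proof}
Let $p\in\Omega$. By Definition \ref{d_admissible}(2), $f$ is bounded below on the leaf through $p$. It follows that the backward trajectory of $p$ reaches $U$, and that it does so after a time at most $(f(p)-\min_Uf)/\kappa$. Thus, each set $\{f\le a\}$ is a closed subset of a compact set of the form $\bigcup_{0\le s\le S}\Phi_s(U)\subset\Omega$. We also see that $M=\rho(U)$.
\end{proof}

Fix $a_0>\max_Uf$ and let $\Sigma\coloneqq\{f=a_0\}$. Then $\rho\colon\Sigma\to M$ is a proper submersion whose fibres are finite unions of circles, and the flow of $W/Wf$ identifies $\{f\ge a_0\}$ with $\Sigma\times[a_0,\infty)$ over $M$.

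Let $T\subset M$ be a small coordinate ball, let $g$ be as in Definition \ref{d_admissible}(3), and set
\[
X\coloneqq\{g=1\}\subset\hat\Omega.
\]
This complex hypersurface is an unramified covering of $\rho^{-1}(T)$ of degree $m$. For $z\in T$, its fibre $X_z$ is the union of the translates of an orbit by the $m$-th roots of unity. The set $X\cap\{f>a_0\}$ has finitely many components $A_1,\dots,A_l$, and there are homeomorphisms
\begin{equation}\label{e_ends}
A_i\simeq T\times S^1\times(a_0,\infty)
\end{equation}
over $T$, for which $f$ is the last coordinate and the first two coordinates are constant along the trajectories. The fibres $A_{i,z}$ are the ends of $X_z$. We have $l\ge 1$, since $\C^{n+1}$ contains no compact curve.

We cover $M$ by finitely many such balls, each of which is relatively compact in a larger ball with the same properties. On $X$, the difference $\varphi-f=\psi_T$ is then bounded. Hence, \eqref{e_gradient} implies that on each $A_i$ we have
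\begin{equation}\label{e_decay}
|\mu|\ge c\|x\|^k\qquad\text{and}\qquad |dt|\le Ce^{-kf}\,df\quad\text{along the trajectories.}
\end{equation}

The \textbf{period} $p_i(z)$ of the end $A_{i,z}$ is the integral of $dt$ over a circle $A_{i,z}\cap\{f=a\}$, oriented as the boundary of $\{f\le a\}$. It is a holomorphic function of $z$, as one sees by covering the circle with flow boxes.

\begin{lemma}\label{l_periods}
Let $\Omega'$ be a connected component of $\Omega$ over which the periods do not all vanish.

Then $\Omega'$ carries a non-constant holomorphic function.
\end{lemma}

\begin{proof}
For $x\in\hat\Omega'$, consider the union of the translates of the orbit of $x$ by the $m$-th roots of unity, and let $\sigma_q(x)$ be the $q$-th elementary symmetric function of the periods of its ends. If $x\in X_z$ and $\lambda\in\C^*$, then the periods associated to $\lambda x$ are the numbers $\lambda^{-k}p_i(z)$. Thus $\sigma_q$ is holomorphic and homogeneous of degree $-qk$. By assumption, there is $q\ge 1$ such that $\sigma_q$ is not identically zero. The functions $x_0^{qk}\sigma_q$ and $x_1^{qk}\sigma_q$ descend to $\Omega'$, and they are not both constant.
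\end{proof}

We now consider the components over which all the periods vanish, and we denote by $M_0\subset M$ the union of their images. Suppose that $T\subset M_0$. Since $T$ is small, the map $A_i\to T$ has a holomorphic section. By integrating $dt$ from this section, we obtain a holomorphic function $t$ on $A_i$ such that $Vt=1$. In particular,
\[
(z,t)\colon A_i\to T\times\C
\]
is a local biholomorphism. By \eqref{e_decay}, in the coordinates \eqref{e_ends} the function $t(z,\vartheta,a)$ converges uniformly, as $a\to\infty$, to a continuous function $t(z,\vartheta,\infty)$. We define
\[
D_T(z,a)\coloneqq\max_{1\le i\le l}\ \max_{\vartheta,\vartheta'\in S^1}|t(z,\vartheta,a)-t(z,\vartheta',a)|,
\]
where the two values of $t$ are taken on the same component $A_i$. This function is continuous on $T\times(a_0,\infty]$.

\begin{lemma}\label{l_positive}
We have $D_T(z,a)>0$ for all $z\in T$ and $a\in(a_0,\infty]$.
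\end{lemma}

\begin{proof}
For $a<\infty$ this holds because $t$ is locally injective on $A_{i,z}$. Assume by contradiction that $D_T(z,\infty)=0$. Then $t$ has a limit $t_0$ along each end $A_{i,z}$. A holomorphic function on an annulus which tends to a constant along a boundary circle is constant. Therefore the end is conformally a puncture, and $t$ extends holomorphically across it. By \eqref{e_decay} we have $\|x\|^k|t-t_0|\le C$, and so the coordinates of $x$ are meromorphic at the puncture.

It follows that any orbit $O\subset X_z$ is the complement of a finite set in a compact Riemann surface $\overline O$, and that $\pi$ extends holomorphically to $\overline O$. Hence the leaf $L=\pi(O)$ is contained in an algebraic curve. Moreover, $dt$ is a non-zero holomorphic one-form on $\overline O$, so that $O$ is not simply connected. Since $O$ covers $L$, neither is $L$. This contradicts Definition \ref{d_admissible}(4).
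\end{proof}

If we change $g$, then locally $X_z$ is replaced by $\lambda(z)X_z$ for some holomorphic unit $\lambda$. This multiplies $D_T$ by $|\lambda|^{-k}$ and adds $\log|\lambda|$ to $\psi_T$. Thus, for each $a\in(a_0,\infty]$, the formula
\begin{equation}\label{e_delta}
\delta_a\coloneqq\log D_T(\cdot,a)+k\psi_T
\end{equation}
defines a continuous real function on the compact manifold $M_0$.

\subsection{Variation of the diameter}\label{s_variation}
We fix a Hermitian metric on $M$. Let $p=\pi(x)\in\Omega$ and let $v$ be a tangent vector to $M$ at $\rho(p)$. Since $\partial\psi(V)=0$ and $\partial\psi(R)=\frac12$, there is a unique class $\hat v\in\hat N_x$ such that
\[
d(\rho\circ\pi)(\hat v)=v\qquad\text{and}\qquad\partial\psi(\hat v)=0.
\]
We write $|v|_p\coloneqq|\hat v|_x$. The map $\rho\circ\pi$ and the function $\psi$ are constant on the orbits, and so the classes $\hat v$ are preserved by the linear holonomy. In particular, if $f(p)>a_0$ and $\gamma$ is a trajectory of $\hat\Phi$ from $\hat\Sigma$ to a point over $p$, then the compactness of $\Sigma$ gives
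\begin{equation}\label{e_holonomy}
|v|_p\le C\|H_\gamma\|\,|v|.
\end{equation}

The following estimate is the main point of the paper.

\begin{lemma}\label{l_variation}
There is a constant $C$ with the following property. Let $a_0+1\le a<\infty$ and let $z\in T\subset M_0$.

Then there exist $p_1,p_2\in\rho^{-1}(z)\cap\{f=a\}$ such that, for any unit tangent vector $v$ at $z$, there is a harmonic function $h$ near $0\in\C$ with $h(0)=\log D_T(z,a)$ and
\[
\log D_T(z+\zeta v,a)\ge h(\zeta)-Ce^{-ka}\bigl(1+|v|_{p_1}^2+|v|_{p_2}^2\bigr)|\zeta|^2
\]
for all sufficiently small $\zeta\in\C$.
\end{lemma}

\begin{proof}
Choose $i$ and $y_1,y_2\in A_{i,z}\cap\{f=a\}$ such that $D_T(z,a)=|t(y_1)-t(y_2)|$, and let $p_1,p_2$ be their images in $\Omega$. Let $y$ be one of the two points and let $p=\pi(y)$.

Near $y$, we use $(z,t)$ as coordinates on $X$, and we consider a holomorphic disc
\[
y(\zeta)=(z+\zeta v,\tau(\zeta)),\qquad \tau(\zeta)=t(y)+c_1\zeta+c_2\zeta^2.
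\]
Since $\partial f/\partial t=\mu\ne0$, we may choose $c_1$, and then $c_2$, so that the coefficients of $\zeta$ and $\zeta^2$ in the Taylor expansion of $f(y(\zeta))$ vanish. Let $\eta\coloneqq y'(0)\in\C^{n+1}$. Then $\partial f(\eta)=0$ and
\begin{equation}\label{e_taylor}
f(y(\zeta))=a+\bigl(\mathcal L\varphi(\eta)-\theta(v)\bigr)|\zeta|^2+o(|\zeta|^2).
\end{equation}

We now bound $\eta$. Let $\xi$ be the representative of $\hat v$ which is orthogonal to $V(y)$, so that $\|\xi\|=|v|_p\|y\|$. Both $\xi$ and $\eta$ project to $v$, and hence
\[
\eta=\xi+\alpha R+\beta V
\]
for some $\alpha,\beta\in\C$. Applying $\partial\psi$, and using that $\eta$ is tangent to $X$, we find that $\alpha=2\,\partial\psi_T(v)$ is bounded. Applying $\partial f$, we find that $\beta=-\partial\varphi(\xi)/\mu$. By homogeneity, the first and second derivatives of $\varphi$ at $y$ are bounded by $C\|y\|^{-1}$ and $C\|y\|^{-2}$ respectively, and $\|V(y)\|\le C\|y\|^{k+1}$. Thus \eqref{e_decay} gives $\|\beta V\|\le C\|\xi\|$, and it follows that
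\[
|\mathcal L\varphi(\eta)|\le C\frac{\|\eta\|^2}{\|y\|^2}\le C(1+|v|_p^2).
\]

By \eqref{e_taylor}, we have $|f(y(\zeta))-a|\le C(1+|v|_p^2)|\zeta|^2$ for small $\zeta$. We move $y(\zeta)$ along its trajectory until it reaches the level $\{f=a\}$. By \eqref{e_decay}, this changes the value of $t$ by at most $Ce^{-ka}(1+|v|_p^2)|\zeta|^2$. Doing this for both points, we obtain holomorphic functions $\tau_1$ and $\tau_2$ such that
\[
D_T(z+\zeta v,a)\ge|\tau_1(\zeta)-\tau_2(\zeta)|-Ce^{-ka}\bigl(1+|v|_{p_1}^2+|v|_{p_2}^2\bigr)|\zeta|^2,
\]
with equality at $\zeta=0$. By Lemma \ref{l_positive}, $D_T$ has a positive lower bound on $\overline T\times[a_0+1,\infty]$. We may therefore take logarithms and set $h\coloneqq\log|\tau_1-\tau_2|$.
\end{proof}

\begin{proposition}\label{p_growth}
Suppose that $n\ge 3$ and that $\Omega$ is an admissible domain.

Then there exists $c>0$ such that, for every sufficiently large $a$, some trajectory $\gamma$ of $\hat\Phi$ from $\hat\Sigma$ to the level $\{f=a\}$ satisfies
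\[
\|H_\gamma\|\ge c\,e^{ka/2}.
\]
\end{proposition}

\begin{proof}
Suppose not. By \eqref{e_holonomy} and Lemma \ref{l_variation}, there are sequences $a_i\to\infty$ and $\epsilon_i\to0$ such that, on each ball $T\subset M_0$, the continuous function
\[
\log D_T(z,a_i)+\epsilon_i\|z\|^2
\]
satisfies the sub-mean value inequality on all sufficiently small circles around any point, in any complex line. Such a function is plurisubharmonic. Passing to the uniform limit, we see that $\log D_T(\cdot,\infty)$ is plurisubharmonic.

Consider the continuous function
\[
u\coloneqq\delta_\infty\circ\rho+k\bigl(\log\|x\|-\psi\bigr)
\]
on $\rho^{-1}(M_0)$. Over $T$ we have
\[
u=\log D_T(\cdot,\infty)-\tfrac km\log|g|+k\log\|x\|,
\]
and so $u$ is strictly plurisubharmonic on $\rho^{-1}(M_0)$. The difference $u-kf=\delta_\infty\circ\rho+k(\log\|x\|-\varphi)$ is bounded. Thus $u$ is an exhaustion by Lemma \ref{l_exhaustion}, and $\rho^{-1}(M_0)$ is Stein.

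By Lemma \ref{l_periods}, each of the remaining components of $\Omega$ has a Stein envelope of holomorphy over $\PP^n$. Lemma \ref{l_euler} now implies that $n=2$, a contradiction.
\end{proof}

\subsection{Fatou domains}

\begin{proof}[Proof of Theorem \ref{t_fatou}]
Assume by contradiction that $B$ is contained in a Fatou domain $\rho\colon\Omega\to M$. We claim that $\Omega$ is admissible. Conditions (1) and (4) of Definition \ref{d_admissible} hold by assumption. As before, it follows that $V$ vanishes only at the origin, and so $\|V(x)\|$ is comparable to $\|x\|^d$.

Let $dx\coloneqq dx_0\wedge\dots\wedge dx_n$. Since $V$ is divergence-free, the form $\iota_Vdx$ defines a trivialisation of $\det\hat N$ which is invariant under the holonomy. Its norm at $x$ is $\|V(x)\|\,\|x\|^n$. Hence, for any path $\gamma$ in an orbit,
\[
\|H_\gamma\|^n\ge|\det H_\gamma|\ge c\,r_\gamma^{-(n+d)}.
\]
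If we fix the starting point in $\hat\Omega$, then the left hand side is bounded. This proves (2).

Let $z_1,\dots,z_{n-1}$ be coordinates on an open set $T\subset M$. The fields $R$ and $V$ span the kernel of $d(\rho\circ\pi)$, and so we may write
\[
\iota_R\iota_Vdx=g\cdot(\rho\circ\pi)^*(dz_1\wedge\dots\wedge dz_{n-1}),
\]
where $g$ is holomorphic, nowhere vanishing and homogeneous of degree $n+d$. The left hand side is invariant under the flow of $V$, because $V$ is divergence-free and $[R,V]=kV$. Thus $Vg=0$, which proves (3) and our claim.

By Proposition \ref{p_growth}, the norms $\|H_\gamma\|$ are unbounded along paths which start over the compact set $\Sigma\subset\Omega$. This contradicts the definition of a Fatou domain.
\end{proof}

\section{Convex potentials}
In this section we prove Theorems \ref{t_mechanism} and \ref{t_half}. We no longer assume that $V$ is divergence-free.

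\subsection{The basin of the critical set}
In the plane, the following description is part of the analysis in \cite{AD25}. The argument does not depend on the dimension, and we include it for completeness.

\begin{lemma}\label{l_basin}
Let $\varphi$ be a convex potential and let $\Omega$ be the union of the leaves which meet $B$.

Then
\begin{enumerate}
\item $\Omega$ is an admissible domain;
\item every orbit in $\hat\Omega$ is simply connected and contains exactly one critical point of $\varphi$, which is its minimum; and
\item $\hat\Omega$ is the union of all the orbits which are bounded away from the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V(x)=\lambda x$, then $\mu(x)=\lambda/2$. Convexity implies that $V$ does not vanish on $\hat B$, and so $B\cap\Sing\F=\emptyset$. It also implies that $t\mapsto\mu(e^{tV}x)$ has invertible real differential at $t=0$ for all $x\in\hat B$. Thus $B$ is a compact $C^1$ submanifold of real codimension two, which is transverse to $\F$.

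Let $x\in\hat B$ be normalised by $\varphi(x)=0$. For a small $\delta>0$, independent of $x$, the discs $\{\pi(e^{tV}x):|t|<\delta\}$ are the fibres of a tubular neighbourhood of $B$, and $\varphi(e^{tV}x)$ is uniformly strictly convex in $t$. Choose $\epsilon>0$ so small that the discs
\[
\Delta_x\coloneqq\{e^{tV}x:\ |t|<\delta,\ \varphi(e^{tV}x)<\epsilon\}
\]
are contained in $\{|t|<\delta/2\}$. The union $U'$ of their projections is an open neighbourhood of $B$ which is preserved by the backward flow. A forward trajectory starting on $\partial\Delta_x$ therefore never passes over $U'$, and $\varphi$ increases along it at a rate which is bounded below by a positive constant.

Let $O$ be the orbit of $x$ and let $O'\coloneqq\bigcup_{s\ge0}\hat\Phi_s(\Delta_x)$. This is an increasing union of open discs in $O$. By what we have just seen, any subset of $O'$ on which $\varphi$ is bounded lies in one of the compact sets $\hat\Phi_s(\overline{\Delta}_x)\subset O'$. Hence $O'$ is closed in $O$, and so $O'=O$. It follows that $O$ is simply connected, and that $x$ is the only critical point of $\varphi|_O$ and is its minimum. This proves (2).

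If $\lambda O=O$, then $\lambda x$ is a critical point of $\varphi|_O$, and so $\lambda=1$. Thus $O$ maps isomorphically onto its leaf, and this leaf meets $B$ exactly once. Since $B$ is transverse to $\F$, the set $\Omega$ is open and the local first integrals of $\F$ define a complex structure on $B$. The projection $\rho\colon\Omega\to B$ along the leaves is locally a holonomy map, and hence it is a holomorphic submersion. Given a local holomorphic section $\sigma$ of $\rho\circ\pi$, we define $g$ to be equal to $\lambda$ on the orbit of $\lambda\sigma(z)$. This gives Definition \ref{d_admissible}(3) with $m=1$, and (1) follows.

Finally, if an orbit is bounded away from the origin, then \eqref{e_gradient} shows that its backward trajectories pass over $U'$. This proves (3).
\end{proof}

\subsection{The Alvarez--Deroin mechanism}

\begin{proof}[Proof of Theorem \ref{t_mechanism}]
By Lemma \ref{l_basin}, we may use the notation of \S\ref{s_domains}. The bundle $\hat N$ and its norm descend to $\PP^n$. We denote by $H_s(p)$ the linear holonomy along the trajectory from $p$ to $\Phi_s(p)$, which is a continuous cocycle over the flow of $W$. Let $Y$ be the closure of $\{f\ge a_0\}$ in $\PP^n$. It is compact, forward invariant and disjoint from $B$.

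We first show that
\begin{equation}\label{e_rate}
\limsup_{s\to\infty}\frac1s\log\|H_s(p)\|\le0\qquad\text{for all }p\in Y.
\end{equation}
Let $\Lambda$ be the $\omega$-limit set of $p$. It is enough to prove that $\|H_s\|\le C(1+s)$ on $\Lambda$. Indeed, given $\epsilon>0$, we can then find $S>0$ such that $\|H_S\|<e^{\epsilon S}$ on a neighbourhood of $\Lambda$, and the trajectory of $p$ eventually stays in this neighbourhood.

Suppose that $\Lambda$ contains a singular point $q=\pi(x)$. Since $q$ is a sink, we have $\Lambda=\{q\}$. The vector $V(x)$ is a non-zero multiple of $x$, so that $\hat N_q$ is the tangent space of $\PP^n$ at $q$ and $H_s(q)$ is the differential of $\Phi_s$. Thus $H_s(q)$ is bounded for $s\ge 0$, by (2).

Otherwise, $\Lambda$ is a compact invariant set disjoint from $B\cup\Sing\F$. Over $\Lambda$ we have an exact sequence
\[
0\to\C R\to\hat N\to N_\F\to0.
\]
The flow $\hat\Phi_s$ commutes with $\C^*$, and so $H_s$ preserves the class of $R$, whose norm lies between two positive constants on $\Lambda$. By (3), the cocycle induced on $N_\F$ is bounded for $s\ge0$. A block triangular cocycle with bounded diagonal blocks grows at most linearly, and \eqref{e_rate} follows.

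\medskip

Fix $\epsilon>0$. By \eqref{e_rate}, each point of $Y$ has a neighbourhood on which $\|H_S\|<e^{\epsilon S}$ for some $S\ge1$. Finitely many of these neighbourhoods cover $Y$, and by concatenation we obtain a constant $C$ such that
\[
\|H_s(p)\|\le Ce^{\epsilon s}\qquad\text{for all }p\in Y\text{ and }s\ge0.
\]
A trajectory goes from $\Sigma$ to $\{f=a\}$ in a time $s\le(a-a_0)/\kappa$. If $n\ge3$, then choosing $\epsilon<k\kappa/2$ we contradict Proposition \ref{p_growth}.
\end{proof}

\begin{remark}
Some restriction on the degree is needed. The pencil of lines through a point of $\PP^n$ has degree zero, and the Euclidean potential satisfies the three conditions of Theorem \ref{t_mechanism} in every dimension. In this case $B$ is a hyperplane, and the orbits take an infinite time to reach infinity.
\end{remark}

\subsection{The number of expanding directions}
For a convex potential, we can replace the homological argument of Lemma \ref{l_euler} with the maximum principle on the space of leaves. This gives more precise information.

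\begin{lemma}\label{l_signature}
Let $\varphi$ be a convex potential such that $\mathcal L\varphi(\eta)>0$ for all non-radial vectors $\eta$. For $x\in\hat\Omega$, let $\psi(x)$ be the minimum of $\varphi$ on the orbit of $x$.

Then $\psi$ is an invariant potential, and there exists $c>0$ such that each tangent space of $M$ contains a complex hyperplane on which $\theta(v)\ge c|v|^2$.
\end{lemma}

\begin{proof}
Near a point of $X\cap\hat B$, we choose holomorphic coordinates $(z,t)$ on $X$ such that $V=\partial/\partial t$. Then $X\cap\hat B$ is the graph of a $C^1$ function $t=b(z)$, and $\psi_T(z)=\varphi(z,b(z))$. The derivatives of $\varphi$ in the variable $t$ vanish on this graph. Hence the first derivatives of $\psi_T$ are the restrictions to the graph of the derivatives of $\varphi$ in the variable $z$, and so $\psi_T$ is of class $C^2$.

The vectors $v$ at $z$ such that $db$ is $\C$-linear on $\C v$ form the kernel of an anti-linear functional. Let $v\ne0$ be such a vector and consider the holomorphic disc
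\[
y(\zeta)\coloneqq(z+\zeta v,\ b(z)+\zeta\,db(v)).
\]
Its second coordinate differs from $b(z+\zeta v)$ by $o(|\zeta|)$, and therefore
\[
\varphi(y(\zeta))=\psi_T(z+\zeta v)+o(|\zeta|^2).
\]
The vector $y'(0)$ projects to $v$, and so it is not radial. Thus $\theta(v)=\mathcal L\varphi(y'(0))>0$. We conclude that $\theta$ has at least $n-2$ positive eigenvalues at each point. The eigenvalues are continuous and $M$ is compact, so the uniform bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_half}]
Convexity is an open condition in the $C^2$ topology and, by Lemma \ref{l_basin}(3), the set $\Omega$ is the same for all convex potentials. Thus, after replacing $\varphi$ by $(1-\epsilon)\varphi+\epsilon\log\|x\|$ for a small $\epsilon>0$, we may assume that $\varphi$ satisfies the hypothesis of Lemma \ref{l_signature}. We use the invariant potential $\psi$ given by that lemma. The orbits in $\hat\Omega$ are simply connected, and so all the periods vanish and $M_0=M$.

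Let $a\ge a_0+1$ and let $z\in M$ be a point where the function $\delta_a$ of \eqref{e_delta} attains its maximum. Let $p_1$ and $p_2$ be the points given by Lemma \ref{l_variation}, and let $\gamma'_1$ and $\gamma'_2$ be trajectories from $\hat\Sigma$ to points lying over them. For $i=1,2$, the map $H_{\gamma'_i}$ has norm at most $s_j(\gamma'_i)$ on a subspace of codimension $j-1$. Since $v\mapsto\hat v$ is linear and is preserved by the holonomy, there is a subspace $S_i\subset T_zM$ of codimension at most $j-1$ such that
\[
|v|_{p_i}\le C\,s_j(\gamma'_i)\,|v|\qquad\text{for all }v\in S_i.
\]
Let $P\subset T_zM$ be the hyperplane given by Lemma \ref{l_signature}. Then
\[
\dim(P\cap S_1\cap S_2)\ge n-2-2(j-1)=n-2j\ge1,
\]
and so we may choose a unit vector $v$ in this intersection.

Set $\epsilon_a\coloneqq Ce^{-ka}(1+|v|_{p_1}^2+|v|_{p_2}^2)$, where $C$ is the constant in Lemma \ref{l_variation}. By that lemma and by our choice of $z$, the function
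\[
\zeta\mapsto h(\zeta)-\epsilon_a|\zeta|^2+k\psi_T(z+\zeta v)
\]
has a local maximum at $\zeta=0$. Since $h$ is harmonic, it follows that $k\theta(v)\le\epsilon_a$. Thus
\[
c\le e^{-ka}\bigl(1+s_j(\gamma'_1)^2+s_j(\gamma'_2)^2\bigr),
\]
where $c>0$ does not depend on $a$. For $a$ large, one of the two trajectories, say $\gamma$, therefore satisfies $s_j(\gamma)\ge c\,e^{ka/2}$. Along $\gamma$ the potential increases by $a-a_0$, and $\varphi-\log\|x\|$ is bounded. Hence $r_\gamma$ is comparable to $e^a$, and we conclude by letting $a$ tend to infinity.
\end{proof}

\begin{remark}\label{r_scope}
Theorem \ref{t_half} shows that the flow associated to a convex plurisubharmonic potential in dimension $n\ge3$ cannot be transversely contracting. Our argument does not by itself exclude convex potentials for which the transverse dynamics is of saddle type. In that case, however, the basin $\Omega$ is not a Fatou domain, by Proposition \ref{p_growth}.
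\end{remark}

\end{document}
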